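\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rmm}{m}

\begin{document}

\title[Almost Periodic Factorisation]{On Almost Periodic Factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider invertible almost periodic matrix functions $A$ with absolutely
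convergent Fourier series, and ask when there is a Wiener--Hopf factorisation
\[
A(t)=A_-(t)\,\diag(e^{i\kappa_1t},\dots,e^{i\kappa_nt})\,A_+(t).
\]
Using the spectral invariance of convolution dominated operators on the
discretised real line, we show that this is the case if and only if the
Wiener--Hopf operators with symbols $e^{-i\lambda t}A(t)$, $\lambda\in\RR$,
have closed range. For $n=2$ one of these operators suffices.
\par
If a factorisation exists, then the factors can be chosen with absolutely
convergent Fourier series, whatever the indices are. This holds over every
ordered abelian group.
\par
Over every ordered abelian group which is not cyclic, $\QQ$ included, we give
an example of an invertible matrix function without a factorisation.
\end{abstract}

\maketitle

\section{Introduction}

A function on the circle with absolutely convergent Fourier series and without
zeros is the product of a power of $z$ and of two functions of the same kind,
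which extend analytically and without zeros to the inside and to the outside
of the circle. This follows from Wiener's lemma by taking a logarithm. For
matrices the corresponding fact is a theorem of Gohberg and Krein \cite{GK}.

\begin{thm}[Gohberg--Krein]\label{thm:GK}
Every invertible $n\times n$ matrix $A$ over $\ell^1(\ZZ)$ can be written as
$A=A_-\diag(z^{\kappa_1},\dots,z^{\kappa_n})A_+$, where $\kappa_j\in\ZZ$ and
$A_\pm$ is an invertible matrix over $\ell^1(\ZZ_\pm)$.
\end{thm}

Now let $\Gamma$ be a discrete abelian group with a translation invariant total
order. For $s\in\Gamma$ let $e_s$ be the corresponding character of the compact
dual group $\wh\Gamma$. A function $\varphi$ on $\wh\Gamma$ has Fourier
coefficients $\wh\varphi(s)$ and spectrum
$\spe\varphi=\{s:\wh\varphi(s)\neq0\}$. The Wiener algebra
$W=W(\Gamma)\cong\ell^1(\Gamma)$ consists of the functions with summable
coefficients.

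\begin{defi}
Let $\cB$ be one of the algebras $W$, $C(\wh\Gamma)$, $L^\infty(\wh\Gamma)$,
and let $\cB_\pm$ consist of its elements with spectrum in
$\Gamma_\pm=\{s:\pm s\ge0\}$. A \emph{$\cB$-factorisation} of
$A\in GL_n(\cB)$ is a representation
\begin{equation}\label{eq:fact}
A=A_-\Lambda A_+,\qquad A_\pm\in GL_n(\cB_\pm),\quad
\Lambda=\diag(e_{\kappa_1},\dots,e_{\kappa_n}).
\end{equation}
The $\kappa_j\in\Gamma$ are its \emph{indices}. It is called \emph{canonical}
if they all vanish.
\end{defi}

The main case is the discretised real line. Then $C(\wh\Gamma)$ is the algebra
$AP$ of almost periodic functions, $e_s(t)=e^{ist}$, and $W$ is usually denoted
$APW$. Karlovich and Spitkovsky \cite{KS} introduced this factorisation in
order to treat equations of convolution type, in particular on finite
intervals. They also found invertible trigonometric polynomials of order
$n=2$ which have no factorisation. Brudnyi, Rodman and Spitkovsky \cite{BRS11}
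showed that for $n\ge2$ the factorable matrices are not even dense as soon as
$\Gamma$ contains $\ZZ^3$.

The canonical case is well understood. By theorems of Karlovich and of
Spitkovsky, for which we refer to the monograph \cite{BKS}, a matrix over $APW$
has a canonical $APW$-factorisation if and only if its Wiener--Hopf operator is
invertible, and every canonical $AP$-factorisation of it is an
$APW$-factorisation. For non-zero indices many special classes have been
treated \cite{BKS,RSW}, and there are criteria which ask for solutions of a
Riemann--Hilbert problem satisfying corona conditions \cite{CDKS}. As far as we
know, the following questions have remained open.
\begin{itemize}
\item[(a)] Does a matrix over $APW$ which has an $AP$-factorisation have an
$APW$-factorisation?
\item[(b)] Which property of the Wiener--Hopf operators is equivalent to the
existence of a factorisation with arbitrary indices?
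\end{itemize}
The difficulty in (a) is that the factors are far from unique. For any $g\in AP$
with $\spe g\subset[0,1]$, whether or not $g\in APW$, one has
\[
\begin{pmatrix}1&0\\0&e_1\end{pmatrix}=
\begin{pmatrix}1&-e_{-1}g\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&e_1\end{pmatrix}
\begin{pmatrix}1&g\\0&1\end{pmatrix}.
\]
So the given factors need not have summable coefficients, and new ones have to
be found.

We answer both questions. Let
$H=L^2(\wh\Gamma,\CC^n)=\ell^2(\Gamma,\CC^n)$. For $E\subset\Gamma$ let $H_E$ be
the subspace of functions with spectrum in $E$ and $P_E$ the orthogonal
projection onto it. We write $H_+,P_+$ if $E=\Gamma_+$. The Toeplitz operator
with symbol $A$ is $T(A)=P_+A|_{H_+}$. The reduced minimum modulus
\[
\rmm(T)=\inf\{\norm{T\varphi}:\varphi\perp\ker T,\ \norm{\varphi}=1\}
\]
of a Hilbert space operator is positive if and only if $T$ has closed range.

\begin{thm}\label{thm:main}
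For an ordered abelian group $\Gamma$ and $A\in GL_n(W)$ the following are
equivalent.
\begin{itemize}
\item[(i)] $A$ has a $W$-factorisation.
\item[(ii)] $A$ has a $C(\wh\Gamma)$-factorisation.
\item[(iii)] $A$ has an $L^\infty(\wh\Gamma)$-factorisation.
\item[(iv)] $\inf_{\lambda\in\Gamma}\rmm(T(e_{-\lambda}A))>0$.
\end{itemize}
\end{thm}

On the real line no uniformity in $\lambda$ is needed, and the condition can be
stated for the usual Wiener--Hopf operator on $L^2(\RR_+,\CC^n)$,
\[
(\cW(A)u)(x)=\sum_{s\le x}\wh A(s)\,u(x-s),\qquad x>0 .
\]
Recall that an invertible scalar function $a\in APW$ has the form
$a=e_\kappa\exp g$ with $g\in APW$ and a unique $\kappa\in\RR$, its mean motion
\cite{BKS}. In particular $a$ has a factorisation.

\begin{thm}\label{thm:line}
Let $A\in GL_n(APW)$.
\begin{itemize}
\item[(i)] $A$ has an $APW$-factorisation if and only if $\cW(e_{-\lambda}A)$
has closed range for every $\lambda\in\RR$.
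\item[(ii)] If $n=2$ and $\kappa$ is the mean motion of $\det A$, then $A$ has
an $APW$-factorisation if and only if $\cW(e_{-\kappa/2}A)$ has closed range.
\end{itemize}
\end{thm}

Our method is taken from the work of Fendler, Gr\"ochenig and Leinert
\cite{FGL} and of Fendler and Leinert \cite{FL}. They identify convolution
dominated operators with a twisted $L^1$-algebra with coefficients in a
$C^*$-algebra, pass to the discretised group, and obtain spectral invariance
from an embedding into $\ell^1(G)\hat\otimes B(H)$. Here the argument runs as
follows.
\begin{itemize}
\item[(1)] Over the discrete group, $T(e_{-\lambda}A)$ is convolution
dominated. If its range is closed, the projection onto its kernel is
convolution dominated too. So the kernel contains enough functions from $W^n$.
\item[(2)] The constant terms of these functions form a flag in $\CC^n$,
indexed by $\lambda$. The flag of the inverse transpose of $A$ is dual to it.
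\item[(3)] We show that the jumps of the flag occur at points of $\Gamma$. On
the real line this uses a twisted algebra with right continuous coefficients.
\item[(4)] Functions chosen at the jumps are the columns of $A_+^{-1}$.
\end{itemize}
A non-commutative Wiener lemma is already used in the canonical case
\cite{BKS}, and building the factors from a chain of kernels is the classical
procedure for $\Gamma=\ZZ$ \cite{GK}. There the kernels have finite dimension,
which is no longer so here.

The relation between invertibility and factorability over general groups is
discussed, with a list of problems, in \cite{BRS12}. The case $\Gamma=\QQ$ has
recently been taken up in \cite{Ver}. In the last section we show that
Theorem~\ref{thm:GK} holds only for cyclic groups.

\section{Toeplitz Operators as Convolution Dominated Operators}

An operator $B$ on $H=\ell^2(\Gamma,\CC^n)$ has a matrix with entries
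$B(y,x)\in M_n(\CC)$. It is convolution dominated if
$\sum_s\sup_x\norm{B(x+s,x)}<\infty$. Such an operator maps
$W^n=\ell^1(\Gamma,\CC^n)$ boundedly into itself.

Let $\cA$ be a translation invariant $C^*$-subalgebra of
$\ell^\infty(\Gamma,M_n(\CC))$ containing the constant matrices. The twisted
algebra $\cL(\cA)$ is the space $\ell^1(\Gamma,\cA)$ with the operations
\[
(f\star h)(s)(x)=\sum_tf(s-t)(x+t)\,h(t)(x),\qquad
f^*(s)(x)=f(-s)(x+s)^* .
\]
For $a\in\cA$ let $D^a$ multiply the coefficient $\wh\varphi(x)$ by $a(x)$. Then
\[
R(f)=\sum_se_sD^{f(s)}
\]
defines an injective $*$-representation of $\cL(\cA)$ on $H$, with
$R(f)(x+s,x)=f(s)(x)$. Its image $CD(\cA)$ consists of the convolution
dominated operators whose side diagonals belong to $\cA$.

The next proposition is the abelian case of the spectral invariance studied in
\cite{FGL,FL}. In this case it goes back to Bochner and Phillips \cite{BP} and
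Baskakov \cite{Bas}. We include the proof because we have to keep track
of~$\cA$.

\begin{prop}\label{prop:inv}
If $R(f)$ is invertible in $B(H)$, then $f$ is invertible in $\cL(\cA)$.
\end{prop}

\begin{proof}
As in \cite{FL} consider
\[
Q(f)=\sum_s\delta_s\otimes e_sD^{f(s)}\in
\ell^1(\Gamma)\hat\otimes B(H)=\ell^1(\Gamma,B(H)).
\]
For $\chi\in\wh\Gamma$ let $V_\chi$ multiply $\wh\varphi(x)$ by $\chi(x)$. The
Fourier transform of $Q(f)$ at $\chi$ is the invertible operator
$V_\chi R(f)V_\chi^*$. In an algebraically irreducible representation of
$\ell^1(\Gamma,B(H))$ the central elements $\delta_s\otimes1$ act by scalars
$\chi(s)$, so $Q(f)$ acts invertibly. Hence $Q(f)$ lies in no maximal left
ideal. Likewise it lies in no maximal right ideal, and so it has an inverse
$b$. Comparing matrix entries in
$\sum_s\chi(s)b(s)=V_\chi R(f)^{-1}V_\chi^*$ we get
\[
R(f)^{-1}(x+s,x)=b(s)(x+s,x).
\]
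Thus $R(f)^{-1}$ is convolution dominated. It belongs to the norm closure of
$CD(\cA)$, which is a $C^*$-algebra, so its side diagonals lie in $\cA$.
\end{proof}

The passage from inverses to pseudo-inverses is familiar from frame theory
\cite{FG}.

\begin{cor}\label{cor:proj}
Let $T\in CD(\cA)$ have closed range. Then the orthogonal projection $N$ onto
$\ker T$ and the operator $S=(T^*T+N)^{-1}T^*$ belong to $CD(\cA)$, and
$ST=1-N$.
\end{cor}

\begin{proof}
The spectrum of $T^*T$ does not accumulate at $0$. So $N$ is the integral of
the resolvent over a small circle, and by Proposition~\ref{prop:inv} this
integral converges in $\cL(\cA)$. Now apply the proposition to $T^*T+N$.
\end{proof}

From now on $A\in GL_n(W)$. We use interval notation in $\Gamma$. A subset $U$
is an \emph{upper set} if $s\in U$ implies $[s,\infty)\subset U$.

\begin{defi}
For an upper set $U$ let $T_U=P_UAP_+\in B(H)$ and
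\[
K_U=\{\varphi\in H_+:P_UA\varphi=0\},\qquad
F_U=\{\wh\varphi(0):\varphi\in K_U\}\subset\CC^n .
\]
Let $\Pi_U$ be the orthogonal projection onto $K_U$. For $U=[\lambda,\infty)$
we write $T_\lambda$, $K_\lambda^-$, $F_\lambda^-$, and for
$U=(\lambda,\infty)$ we write $K_\lambda^+$, $F_\lambda^+$.
\end{defi}

On $H_+$ we have $T_\lambda=e_\lambda T(e_{-\lambda}A)$, so that
$\rmm(T_\lambda)=\rmm(T(e_{-\lambda}A))$. Clearly
\begin{equation}\label{eq:mono}
F_\lambda^-\subset F_\lambda^+\subset F_\mu^-\qquad\text{for }\lambda<\mu .
\end{equation}

\begin{prop}\label{prop:wiener}
If $T_U$ has closed range, then $K_U\cap W^n$ is dense in $K_U$, and every
vector in $F_U$ is the constant term of a function in $K_U\cap W^n$.
\end{prop}

\begin{proof}
The operator $T_U$ is convolution dominated. By Corollary~\ref{cor:proj} so is
$\Pi_U=P_+N$. Hence $\Pi_UW^n\subset K_U\cap W^n$ is dense in $K_U$. Its
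constant terms form a dense subspace of the finite dimensional space $F_U$.
\end{proof}

\begin{rem}\label{rem:closed}
We shall use the following facts about closed ranges.
\begin{itemize}
\item[(i)] A perturbation of finite rank does not affect closedness of the
range. So $T_\lambda$ has closed range if and only if $T_{(\lambda,\infty)}$
has.
\item[(ii)] $P_UAP_V$ has closed range if and only if
$AH_V+H_{\Gamma\setminus U}$ is closed, since this sum is the preimage of the
range under $P_U$.
\item[(iii)] The sum of two closed subspaces is closed if and only if the sum
of their annihilators is closed \cite[Theorem IV.4.8]{Kato}.
\end{itemize}
\end{rem}

\section{The Flag of a Matrix Function}

Let $A'=(A^T)^{-1}$. Objects which belong to $A'$ carry a prime. For an upper
set $U$ let $U'=\Gamma\setminus(-U)$. This is again an upper set, $U''=U$, and
$[\lambda,\infty)'=(-\lambda,\infty)$. Thus
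\[
K'_{U'}=\{\theta\in H_+:\spe(A'\theta)\subset-U\}.
\]
Annihilators and transposes refer to the bilinear forms $v^Tw$ on $\CC^n$ and
\[
[\varphi,\theta]=\int_{\wh\Gamma}\theta^T\varphi
=\sum_s\wh\theta(-s)^T\wh\varphi(s)
\]
on $H$. The transpose of $P_E$ is $P_{-E}$.

\begin{lem}\label{lem:dual}
Let $U$ be an upper set.
\begin{itemize}
\item[(i)] If $\varphi\in K_U$ and $\theta\in K'_{U'}$, then the function
$\theta^T\varphi$ vanishes.
\item[(ii)] If $T_U$ has closed range, then so has $T'_{U'}$, and $F'_{U'}$ is
the annihilator of $F_U$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The integrable function $\theta^T\varphi$ has its spectrum in $\Gamma_+$.
It equals $(A'\theta)^T(A\varphi)$, so its spectrum also lies in
$(-U)+(\Gamma\setminus U)\subset(-\infty,0)$.

(ii) The annihilators of $AH_+$ and $H_{\Gamma\setminus U}$ are
$A'H_{(0,\infty)}$ and $H_{\Gamma\setminus U'}$. By Remark~\ref{rem:closed} the
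operator $P_{U'}A'P_{(0,\infty)}$ has closed range, and hence so has
$T'_{U'}$.

The constant term of the function in (i) is $\wh\theta(0)^T\wh\varphi(0)$, so
$F'_{U'}$ annihilates $F_U$. Conversely let $v$ annihilate $F_U$. The
functional $\varphi\mapsto v^T\wh\varphi(0)$ vanishes on the kernel of
$T_U:H_+\to H_U$. As the range is closed, there is $\psi\in H_{-U}$ with
\[
v^T\wh\varphi(0)=[T_U\varphi,\psi]=[\varphi,A^T\psi],\qquad\varphi\in H_+ .
\]
Hence $\theta=A^T\psi$ lies in $H_+$ and $\wh\theta(0)=v$. Since
$A'\theta=\psi$, we have $v\in F'_{U'}$.
\end{proof}

\begin{lem}\label{lem:det}
Let $\kappa_1,\dots,\kappa_n\in\Gamma$. Suppose that
$\varphi_j\in K^+_{\kappa_j}\cap W^n$ and
$\theta_j\in K'^{\,+}_{-\kappa_j}\cap W^n$ are such that both
$(\wh\varphi_j(0))_j$ and $(\wh\theta_j(0))_j$ are bases of $\CC^n$. Then $A$
has a $W$-factorisation with indices $\kappa_j$.
\end{lem}

\begin{proof}
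Let $\Phi$ and $\Theta$ be the matrices over $W_+$ with columns $\varphi_j$ and
$\theta_j$. By assumption $\Psi=A\Phi\Lambda^{-1}$ and $\Xi=A'\Theta\Lambda$
are matrices over $W_-$. Hence
\[
\det\Phi\,\det\Theta=\det\Psi\,\det\Xi\in W_+\cap W_-=\CC .
\]
This constant equals $\det\wh\Phi(0)\det\wh\Theta(0)\neq0$. So $\det\Phi$ is
invertible in $W_+$ and $\det\Psi$ is invertible in $W_-$. Then
$A=\Psi\Lambda\Phi^{-1}$ is a $W$-factorisation.
\end{proof}

\begin{prop}\label{prop:flag}
Suppose that all $T_\lambda$, $\lambda\in\Gamma$, have closed range and that
\begin{equation}\label{eq:sum}
\sum_{\lambda\in\Gamma}\dim(F_\lambda^+/F_\lambda^-)=n .
\end{equation}
Then $A$ has a $W$-factorisation.
\end{prop}

\begin{proof}
Let $\kappa_1,\dots,\kappa_n$ list each $\lambda$ with multiplicity
$\dim(F_\lambda^+/F_\lambda^-)$. For each $\lambda$ choose vectors in
$F_\lambda^+$ which form a basis modulo $F_\lambda^-$. By \eqref{eq:mono} these
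$n$ vectors are linearly independent, and by Proposition~\ref{prop:wiener} they
are the constant terms of functions $\varphi_j\in K^+_{\kappa_j}\cap W^n$. By
Lemma~\ref{lem:dual} the operators $T'_\lambda$ have closed range, and
$F'^{\,\pm}_{-\lambda}$ is the annihilator of $F^\mp_\lambda$. So the same
construction applies to $A'$ with the numbers $-\kappa_j$, and
Lemma~\ref{lem:det} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial. An
$L^\infty$-factorisation gives
\[
T(e_{-\lambda}A)=T(A_-)\,T(e_{-\lambda}\Lambda)\,T(A_+).
\]
The middle factor is a partial isometry, and $T(A_\pm)$ has the inverse
$T(A_\pm^{-1})$. Hence
$\rmm(T(e_{-\lambda}A))\ge\norm{A_-^{-1}}_\infty^{-1}\norm{A_+^{-1}}_\infty^{-1}$,
which is (iv).

Now assume that $\rmm(T_\lambda)\ge c>0$ for all $\lambda$. We have to verify
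\eqref{eq:sum}. Give the upper sets the topology of pointwise convergence of
their indicator functions. Then $U\mapsto P_U$ is strongly continuous. We first
note that
\begin{equation}\label{eq:corner}
\rmm(P_UAP_V)\ge c\qquad\text{for all upper sets }U,V .
\end{equation}
For $U=[\lambda,\infty)$ and $V=[\mu,\infty)$ the operator is
$e_\mu T_{\lambda-\mu}e_{-\mu}$. Every non-empty upper set is the directed
union of such half lines. The inequality $\rmm(T)\ge c$ is equivalent to
$(T^*T)^2\ge c^2\,T^*T$, which survives bounded $*$-strong limits. For an
empty set the operator is zero and there is nothing to prove.

Next we show that $d(U)=\dim F_U$ is continuous. Let $h$ be a continuous
function with $h(0)=1$ and $h=0$ on $[c^2,\infty)$. By \eqref{eq:corner} we
have $\Pi_U=P_+h(T_U^*T_U)$, which is strongly continuous in $U$. Since $d(U)$
is the rank of $\varphi\mapsto\wh{\Pi_U\varphi}(0)$, it is lower
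semicontinuous. The operator $B_U=P_{(-\infty,0)}A^TP_{-U}$ is the transpose of
$P_UAP_{(0,\infty)}$, so $\rmm(B_U)\ge c$. Its kernel in $H_{-U}$ is
$A'K'_{U'}$. The projection $P_{-U}h(B_U^*B_U)$ onto this kernel is strongly
continuous in $U$. Therefore $\dim F'_{U'}$ is lower semicontinuous as well.
By Lemma~\ref{lem:dual} it equals $n-d(U)$. So $d$ is continuous.

Fix $k\in\{1,\dots,n\}$ and consider the upper set
$U=\{\lambda:\dim F_\lambda^-\ge k\}$ with complement $L$. If $U$ is empty,
then $d(U)=n$. Otherwise $U$ is a limit of sets $[\lambda,\infty)$ with
$\lambda\in U$. In both cases $d(U)\ge k$. Since $d(\Gamma)=0$, the set $L$ is
not empty. If $L$ had no largest element, $U$ would be a limit of sets
$[\lambda,\infty)$ with $\lambda\in L$, and we would get $d(U)<k$. Hence
$U=(\lambda,\infty)$ for some $\lambda\in L$, and
\[
\dim F_\lambda^-<k\le\dim F_\lambda^+ .
\]
As $k$ was arbitrary, \eqref{eq:sum} follows from \eqref{eq:mono}, and
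Proposition~\ref{prop:flag} gives (i).
\end{proof}

\begin{rem}
Given any factorisation \eqref{eq:fact}, the space $\wh{A_+}(0)F_U$ is spanned
by those standard basis vectors for which $\kappa_j\notin U$. So $\lambda$
occurs $\dim(F_\lambda^+/F_\lambda^-)$ times among the indices, and the
$W$-factorisation constructed above has the same indices as the given one.
\end{rem}

\section{Wiener--Hopf Operators on the Half Line}

In this section and the next one, $\Gamma$ is the discretised real line and
$W=APW$. We let $\cA$ be the closed linear span of the constant matrices and
their products with the indicator functions of the sets $[\lambda,\infty)$. Its
elements are right continuous, and $T_\lambda\in CD(\cA)$ for all $\lambda$.

Besides $R$, the algebra $\cL(\cA)$ has the $*$-representation
\[
(R^c(f)u)(x)=\sum_sf(s)(x-s)\,u(x-s)
\]
on $L^2(\RR,\CC^n)$. For the algebra generated by the Toeplitz operators the
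following fact goes back to Coburn and Douglas \cite{CD}. The proof is modelled
on the comparison of representations in \cite[Section 4]{FL}.

\begin{prop}\label{prop:weak}
We have $\norm{R^c(f)}=\norm{R(f)}$ for all $f\in\cL(\cA)$. In particular
$\cW(A)$ has closed range if and only if $T(A)$ has.
\end{prop}

\begin{proof}
Let $\Gamma_0$ be a countable subgroup containing the support of $f$. For
$x\in\RR$ let $R_x$ be the operator on $\ell^2(\Gamma_0,\CC^n)$ with the entry
$f(s)(x+t)$ at the place $(t+s,t)$. Decomposing $\RR$ into cosets of $\Gamma_0$
we see that $\norm{R(f)}=\sup_x\norm{R_x}$. The map $x\mapsto R_x$ is strongly
right continuous, so this supremum equals the essential supremum. The latter
is the norm of the operator $\int^\oplus R_x\,dx$ on
$L^2(\RR\times\Gamma_0,\CC^n)$.

The substitution $(x,t)\mapsto(x+t,t)$, followed by the Fourier transform in
$t$, turns this operator into the direct integral of the operators
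$R^c(\chi f)$ over $\chi\in\wh\Gamma_0$. These depend continuously on $\chi$ in
norm. For $\chi(s)=e^{i\tau s}$, $\tau\in\RR$, they are unitarily equivalent to
$R^c(f)$, and such characters are dense in $\wh\Gamma_0$. This proves the
equality of the norms.

It follows that $R(f^*\star f)$ and $R^c(f^*\star f)$ have the same spectrum.
The last assertion is obtained by taking $R(f)=P_+AP_+$.
\end{proof}

\begin{lem}\label{lem:left}
If $T_\lambda$ has closed range, then $F^-_{\lambda-x}=F^-_\lambda$ for all
sufficiently small $x>0$.
\end{lem}

\begin{proof}
Write $F=F_\lambda^-$ and $\Pi=\Pi_{[\lambda,\infty)}$, and let $q$ be the
orthogonal projection of $\CC^n$ onto $F$. By Corollary~\ref{cor:proj} we have
$\Pi=R(p)$ with $p\in\cL(\cA)$. The matrix $M=\Pi(0,0)=p(0)(0)$ equals $ZZ^*$,
where $Z\varphi=\wh{\Pi\varphi}(0)$. So $M$ is positive semidefinite with
range $F$. For $I=[0,x]$ we have
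\[
\norm{P_I\Pi P_I-MP_I}\le\sup_{y\in I}\norm{p(0)(y)-p(0)(0)}
+\sum_{0<|s|\le x}\norm{p(s)}_\infty .
\]
This tends to zero with $x$, because $p(0)$ is right continuous and $p$ is
summable. So for small $x$ the operator $qP_I\Pi$ is invertible on
$\ell^2(I,F)$. Given $v\in F$ we therefore find $\varphi\in K_\lambda^-$ with
$qP_I\varphi=e_xv$. Then
\[
\eta=P_I\varphi-e_xv\in\ell^2(I,F^\perp).
\]

We claim that $\eta=0$ if $x$ is small, independently of $v$. This is clear if
$F=\CC^n$. Otherwise Lemma~\ref{lem:dual} and Proposition~\ref{prop:wiener}
provide functions $\theta_j\in K'^{\,+}_{-\lambda}\cap W^n$ whose constant
terms form a basis of the annihilator of $F$. Let $\Theta$ be the matrix over
$W_+$ with rows $\theta_j^T$. Then $\ker\wh\Theta(0)=F$ and $\Theta\varphi=0$.
Since $\Theta$ and $\varphi$ have their spectra in $\RR_+$,
\[
P_I\Theta\eta=P_I\Theta\varphi-e_x\wh\Theta(0)v=0 .
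\]
Consequently
\[
\norm{\wh\Theta(0)\eta}\le\sum_{0<s\le x}\norm{\wh\Theta(s)}\;\norm{\eta}.
\]
The sum tends to zero with $x$, while $\wh\Theta(0)$ is injective on
$F^\perp$. This proves the claim.

Thus $\spe\varphi\subset[x,\infty)$ and $\wh\varphi(x)=v$. So $e_{-x}\varphi$
lies in $K^-_{\lambda-x}$ and has the constant term $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}(i)]
The condition is necessary by Theorem~\ref{thm:main} and
Proposition~\ref{prop:weak}. If it holds, then all $T_\lambda$ have closed
range, and by Lemma~\ref{lem:dual} so have all $T'_\lambda$. By
Lemma~\ref{lem:left} the increasing function $d(\lambda)=\dim F_\lambda^-$ is
left continuous. The same lemma, applied to $A'$, shows that
\[
\dim F_\lambda^+=n-\dim F'^{\,-}_{-\lambda}
\]
is right continuous. In view of \eqref{eq:mono} it equals $d(\lambda+0)$. So
$\dim(F_\lambda^+/F_\lambda^-)$ is the whole jump of $d$ at $\lambda$.

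For $\varphi\in K_\lambda^-$ we have
$\varphi=P_+A^{-1}P_{(-\infty,\lambda)}A\varphi$, and
\[
\norm{P_+A^{-1}P_{(-\infty,\lambda)}}\le\sum_{s>-\lambda}\norm{\wh{A^{-1}}(s)}.
\]
Hence $d(\lambda)=0$ for $\lambda$ near $-\infty$. Applying this to $A'$ we get
$d(\lambda)=n$ for $\lambda$ near $+\infty$. So \eqref{eq:sum} holds, and
Proposition~\ref{prop:flag} applies.
\end{proof}

\begin{cor}
Let $A\in GL_n(APW)$, and suppose that $A=A_-\Lambda A_+$ almost everywhere on
$\RR$, where $A_+^{\pm1}$ and $A_-^{\pm1}$ are bounded and analytic in the
upper and in the lower half plane, respectively. Then $A$ has an
$APW$-factorisation.
\end{cor}

\begin{proof}
The operator $\cW(e_{-\lambda}A)$ is unitarily equivalent to the Toeplitz
operator with symbol $e_{-\lambda}A$ on the Hardy space of the upper half
plane. As in the proof of Theorem~\ref{thm:main}, the latter is a partial
isometry multiplied by two invertible operators.
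\end{proof}

\section{Matrices of Order Two}

Let $n=2$ and $\det A=1$, and assume that $T(A)$ has closed range. With
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have
$A'=JAJ^{-1}$, and so $K'_U=JK_U$ for every $U$. Lemma~\ref{lem:dual} now reads
\begin{gather}
\det(\varphi,\varphi')=0\qquad\text{for }\varphi\in K_0^-,\
\varphi'\in K_0^+,\label{eq:det}\\
\dim F_0^-+\dim F_0^+=2 .\label{eq:two}
\end{gather}

\begin{rem}\label{rem:can}
If $F_0^-=0$, then $F_0^+=\CC^2$ by \eqref{eq:two}.
Proposition~\ref{prop:wiener} and Lemma~\ref{lem:det}, with
$\theta_j=J\varphi_j$, then give a canonical $W$-factorisation. In particular
$K_0^-=0$ in this case.
\end{rem}

In the remaining case we show that $\cN=K_0^-\cap W^2$ satisfies a corona
condition.

\begin{lem}\label{lem:corona}
Let $n=2$ and $\det A=1$. Suppose that $T(A)$ has closed range and is not
injective. Then there is $B_+\in GL_2(W_+)$ whose first column is a linear
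combination of elements of $\cN$ with coefficients in $W_+$.
\end{lem}

\begin{proof}
We first show that no character of $W_+=\ell^1(\RR_+)$ vanishes on both
coordinates of all elements of $\cN$. The characters are $a\mapsto\wh a(0)$ and
\[
\omega(a)=\sum_{s\ge0}\chi(s)e^{-ys}\,\wh a(s),\qquad
\chi\in\wh\Gamma,\ y\ge0 .
\]
For the first one the assertion follows from Remark~\ref{rem:can} and
Proposition~\ref{prop:wiener}. For the others we may assume $\chi=1$, after
conjugating with $V_\chi$. Apply $\omega$ to vectors coordinatewise, and
suppose that $\omega(\cN)=0$.

Let $S=R(\sigma)$, $\sigma\in\cL(\cA)$, be the operator which
Corollary~\ref{cor:proj} associates with $T_0$. Then $S=P_+SP_+$ and
$ST_0=P_+-\Pi$, where $\Pi$ maps $W^2$ into $\cN$. Define matrix functions
$\psi,\theta$ on $\RR$ by $\psi(x)v=\omega(S(e_xv))$ and
$\theta(x)v=\omega(S(e_xAv))$, that is
\[
\psi(x)=\sum_{s\ge-x}e^{-y(x+s)}\sigma(s)(x),\qquad
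\theta(x)=\sum_s\psi(x+s)\wh A(s).
\]
Both are bounded Borel functions, and
\[
\psi(x)=0\quad\text{for }x<0,\qquad
\theta(x)=e^{-yx}\,1\quad\text{for }x\ge0 .
\]
Fix $\varphi\in\cN$, $\varphi\neq0$. Then for all $x\in\RR$
\begin{equation}\label{eq:corr}
\sum_s\theta(x+s)\wh\varphi(s)=\sum_s\psi(x+s)\wh{A\varphi}(s)=0 .
\end{equation}
Indeed, the two sums are equal. For $x\ge0$ the first one is
$e^{-yx}\omega(\varphi)=0$. For $x<0$ the second one vanishes, because
$\spe(A\varphi)\subset(-\infty,0)$.

Suppose that $y>0$. For $0<z<y$ we integrate the first sum in \eqref{eq:corr}
against $e^{zx}\,dx$ and obtain
\[
\Bigl(\frac1{y-z}+\int_{-\infty}^0\theta(x)e^{zx}\,dx\Bigr)
\sum_se^{-zs}\wh\varphi(s)=0 .
\]
The matrix in brackets is invertible for $z$ near $y$. So the function
$\sum_se^{-zs}\wh\varphi(s)$, which is analytic in the right half plane,
vanishes on an interval. This gives $\varphi=0$, a contradiction.

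Suppose that $y=0$. Then $\psi(x)=\sum_s\theta(x+s)\wh{A^{-1}}(s)$ tends to the
invertible matrix $A(0)^{-1}$ as $x\to\infty$. Hence
$z\int_0^\infty\psi(x)e^{-zx}\,dx$ is invertible for small $z>0$. Integrating
the second sum in \eqref{eq:corr} against $e^{-zx}\,dx$ we find that
$\sum_se^{zs}\wh{A\varphi}(s)=0$ for these $z$. This gives $A\varphi=0$, again
a contradiction.

Thus the coordinates of the elements of $\cN$ generate $W_+$ as an ideal. So
$\sum_i\rho_i^T\varphi_i=1$ for finitely many $\varphi_i\in\cN$ and
$\rho_i\in W_+^2$. The matrix $E=\sum_i\varphi_i\rho_i^T$ has trace $1$. It has
determinant $0$ by \eqref{eq:det} and the Cauchy--Binet formula. Hence it is
idempotent. The matrices $\sum_sr^s\wh E(s)e_s$, $0\le r\le1$, form a norm
continuous path of idempotents in $M_2(W_+)$ from $\wh E(0)$ to $E$. Homotopic
idempotents are similar, so $E=B_+\diag(1,0)B_+^{-1}$ with $B_+\in GL_2(W_+)$.
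The first column $b$ of $B_+$ satisfies $b=Eb=\sum_i(\rho_i^Tb)\varphi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}(ii)]
Necessity is contained in part (i). For the converse write
$\det A=e_\kappa\exp(g_-+g_+)$ with $g_\pm\in W_\pm$, and multiply $A$ by
$e_{-\kappa/2}\exp(-g_-/2)\exp(-g_+/2)$. By Proposition~\ref{prop:weak} we are
reduced to the case that $\det A=1$ and $T(A)$ has closed range. By
Remark~\ref{rem:can} we may assume $F_0^-\neq0$. Take $B_+$, with first column
$b$, from Lemma~\ref{lem:corona}.

Write $\check\rho(t)=\rho(-t)$ and $\tilde A=\check A^{-1}$. The isomorphism
$\rho\mapsto A\check\rho$ of $H$ maps $\tilde AH_++H_{(-\infty,0)}$ onto
$H_{(-\infty,0]}+AH_{(0,\infty)}$. So $T(\tilde A)$ has closed range by
Remark~\ref{rem:closed}. Its kernel consists of the functions $\rho$ with
\[
\check\rho=A\varphi',\qquad\varphi'\in K_0^+\cap H_{(0,\infty)} .
\]
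This intersection contains $e_xK^-_{-x}$ for $x>0$, so it is non-zero by
Lemma~\ref{lem:left}. We apply Lemma~\ref{lem:corona} to $\tilde A$ and reflect
the variable. This gives $B_-\in GL_2(W_-)$ whose first column $b'$ is a linear
combination, with coefficients in $W_-$, of elements of $AK_0^+$.

By \eqref{eq:det} we have $\det(Ab,b')=0$, so $B_-^{-1}AB_+$ is upper
triangular. We factorise its diagonal entries and multiply the columns of
$B_\pm$ by suitable units of $W_\pm$. Since $\det B_\pm$ has mean motion zero,
we obtain
\[
B_-^{-1}AB_+=\begin{pmatrix}e_\mu&g\\0&e_{-\mu}\end{pmatrix}
\]
with $\mu\in\RR$ and $g\in W$. Let $\varphi\in\cN$ be non-zero. Since
$\det(b,\varphi)=0$, we have $B_+^{-1}\varphi=(a,0)^T$ with $0\neq a\in W_+$.
The spectrum of $B_-^{-1}A\varphi=(e_\mu a,0)^T$ is negative, and so $\mu<0$.
Therefore $g=e_\mu h_++e_{-\mu}h_-$ with $h_\pm\in W_\pm$, and
\[
A=B_-\begin{pmatrix}1&h_-\\0&1\end{pmatrix}
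\begin{pmatrix}e_\mu&0\\0&e_{-\mu}\end{pmatrix}
\begin{pmatrix}1&h_+\\0&1\end{pmatrix}B_+^{-1}
\]
is an $APW$-factorisation.
\end{proof}

\section{An Example of Non-Factorability}

Let $\Gamma$ again be any ordered abelian group. For $\ell>0$ and $g\in W$
consider the matrix
\[
A_g=\begin{pmatrix}e_{-\ell}&0\\g&e_\ell\end{pmatrix}\in GL_2(W),
\]
which arises from convolution equations on the interval $I=[0,\ell)$
\cite{KS,BKS}. Let $G_g=P_IgP_I$, acting on the scalar space $\ell^2(I)$. We
have
\[
T(A_g)(\varphi_1,\varphi_2)=(P_+e_{-\ell}\varphi_1,\;
P_+g\varphi_1+e_\ell\varphi_2).
\]
So a pair $(\eta_1,\eta_2)$ lies in the range if and only if
$P_I(\eta_2-ge_\ell\eta_1)$ lies in the range of $G_g$. Hence $T(A_g)$ has
closed range if and only if $G_g$ has. For $\Gamma=\RR$ the same computation
applies to $\cW(A_g)$, and Theorem~\ref{thm:line}(ii) gives the following.

\begin{cor}
For $g\in APW$ the matrix $A_g$ has an $APW$-factorisation if and only if the
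compression of $\cW(g)$ to $L^2(0,\ell)$ has closed range.
\end{cor}

\begin{thm}\label{thm:ex}
If $\Gamma$ is not cyclic, then there are $\ell>0$ and a real valued $g\in W$
such that $A_g$ has no $L^\infty(\wh\Gamma)$-factorisation.
\end{thm}

\begin{proof}
Either $\Gamma$ is not archimedean, or it is a dense subgroup of $\RR$. In both
cases there is $\ell>0$ such that for every integer $N\ge1$ one can find $s>0$
with $Ns<\ell$.

Let $X$ be the real Banach space of real valued functions in $W$. For $g\in X$
the operator $G_g$ is selfadjoint. Let $\Delta_N(g)$ be the Gram determinant of
the vectors $e_0,G_ge_0,\dots,G_g^Ne_0$. It is a continuous polynomial on $X$.
For $g=e_s+e_{-s}$ with $s>0$ and $Ns<\ell$, the largest point in the spectrum
of $G_g^ke_0$ is $ks$ for $0\le k\le N$, so $\Delta_N(g)\neq0$. Hence the zero
set of $\Delta_N$ is nowhere dense.

By Baire's theorem there is $h\in X$ with $\Delta_N(h)\neq0$ for all $N$. Then
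$G_h$ satisfies no polynomial equation. So its spectrum is infinite and has an
accumulation point $c\in\RR$. For $g=h-c$ the range of $G_g$ is not closed, and
neither is that of $T(A_g)$. Now Theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}
Let $n\ge2$. Every element of $GL_n(W(\Gamma))$ has a $W$-factorisation if and
only if $\Gamma$ is cyclic. In particular this fails for $\Gamma=\QQ$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:GK}. For the other take $g$ as in the last
proof. The Toeplitz operator with symbol $\diag(A_g,1_{n-2})$ does not have
closed range.
\end{proof}

\end{document}
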